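\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Elementary proofs for two examples of non-liftable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

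\begin{abstract}
Achinger and Zdanowicz showed that two kinds of rational varieties in characteristic $p$ lift neither to characteristic zero nor modulo $p^2$: blow-ups of Frobenius graphs of homogeneous spaces, and a blow-up of $\PP^3$ in its $\FF_p$-rational points and lines. We give short proofs of both theorems. The first reduces to one elementary statement about a quadratic form, which excludes all rings with $p\neq 0$ at once. The second reduces to the parallelogram law.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To apply complex geometry to a variety in characteristic $p$, one usually has to lift it to characteristic zero, and Serre \cite{Serre} discovered that this can be impossible. A lifting to $W_2(k)$, the Witt vectors of length two, is often an adequate substitute: in dimension less than $p$ it implies Hodge--de Rham degeneration and Kodaira vanishing \cite{DI}. Accordingly, non-liftability is often detected by a cohomological pathology.

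Achinger and Zdanowicz \cite{AZ} found varieties which admit neither kind of lifting and yet have the following \textbf{good properties}:
\begin{enumerate}
\item smoothness, projectivity, rationality, and trivial geometric fundamental group;
\item the class in the Grothendieck ring lies in $\ZZ_{\geq 0}[\LL]$, where $\LL=[\mathbb A^1]$;
\item algebraic cycles generate the integral $\ell$-adic cohomology;
\item the integral crystalline cohomology has no torsion;
\item the Hodge--de Rham and conjugate spectral sequences degenerate, and the variety is Bloch--Kato ordinary and Hodge--Witt.
\end{enumerate}
Their first construction blows up the graph of Frobenius in $Y\times Y$, for a suitable homogeneous space $Y=G/P$. Their second blows up the $\FF_p$-rational points and lines of $\PP^3$. We reprove both theorems in full, as Theorems~\ref{thm:graph} and~\ref{thm:config}. For the first construction we obtain more than is stated in \cite{AZ}: it lifts to no local ring $A$ with $pA\neq 0$.

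The hard part of the first theorem is that the Frobenius of $Y$ does not lift. For this, \cite{AZ} quotes two results. Over $W_2(k)$ it quotes Buch--Thomsen--Lauritzen--Mehta \cite{BTLM}, who use the Cartier operator, Bott vanishing, and Snow's computations of the cohomology of Hermitian symmetric spaces. In characteristic zero it algebraizes and quotes Paranjape--Srinivas \cite{PS}. Later, Achinger--Witaszek--Zdanowicz \cite{AWZ} settled all homogeneous spaces over $W_2(k)$ using rational curves and Mori's characterization of $\PP^n$, and Kawakami--Totaro \cite{KTo} extended the Bott vanishing method to endomorphisms. Cones over quadrics were treated over $W_2(k)$ by explicit obstruction calculations of Zdanowicz \cite{Zd} and Kawakami--Takamatsu \cite{KTa}.

We use none of these results, and rely on two observations instead. First, a lifting of Frobenius over an Artinian ring preserves open subsets defined over $\FF_p$, so it passes to their retracts. This allows us to \emph{delete nodes of the Dynkin diagram} until $Y$ is cut out by one quadratic form $q$. Second, a lifting $f$ of Frobenius then satisfies $q(f)\equiv 0 \bmod q$, and differentiating this congruence shows that $p=0$ in the base ring. Apart from the structure theory of $G$ and basic deformation theory, the only input to the non-liftability proof is Demazure's vanishing $H^1(Y,\cT_Y)=0$, which \cite{AZ} also uses. In both constructions we lift morphisms to a fixed target, so that the cotangent complex and the comparisons of deformation functors in \cite{AZ} are not needed.

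Several ingredients are borrowed. The examples, and the plan of extracting a lifted Frobenius or a lifted configuration from a lifted blow-up, are from \cite{AZ}. So is the motivic approach to the good properties. Lifting exceptional divisors and pushing forward structure sheaves are the techniques of \cite{CvS,LS}. Passing to a larger parabolic subgroup appears in \cite{BTLM}, and our retraction is that of Bia{\l}ynicki-Birula \cite{BB}. Our use of the derivative of $f$ imitates the divided differential $df/p$ of Mazur and Deligne--Illusie \cite{DI}.

\subsection{Notation}\label{sec:notation}

Let $X$ be a variety over $\FF_p$, and let $A$ be a local ring with maximal ideal $\m$ and residue field $k$ of characteristic $p$. A \emph{lifting} of $X$ to $A$ is a flat, finitely presented $A$-scheme with special fibre $X_k$. For Noetherian $A$, a \emph{formal lifting} is a compatible system of liftings to the rings $A/\m^n$.

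By Lemma~\ref{lem:artin}, the non-liftability assertions need only be proved when
\begin{center}
\emph{$A$ is Artinian and $k$ is algebraically closed.}
\end{center}
We assume this in all the propositions below, and there we write $X$ for $X_k$. The letter $F$ denotes the Frobenius of a variety over $\FF_p$, and also its $k$-linear base change. For a scheme $\cY$ over $\ZZ$, we say that \emph{the Frobenius of $\cY$ lifts to $A$} if $F\colon\cY_k\to\cY_k$ is the reduction of an $A$-morphism $\cY_A\to\cY_A$.

\section{The first construction}

Let $G$ be a split semisimple group over $\ZZ$ and $P$ a standard parabolic subgroup. Put $\cY=G/P$ and $Y=\cY_{\FF_p}$. We describe $\cY$ by the Dynkin diagram of $G$, numbered as in Bourbaki, in which the simple roots outside the Levi subgroup of $P$ are marked. Our assumption is the following.
\begin{itemize}
\item[$(*)$] By erasing marks and deleting nodes, the diagram can be turned into one of
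\[
(B_m;1),\ m\geq 2,\qquad (D_m;1),\ m\geq 3,\qquad (G_2;1),\qquad (A_m;1,m),\ m\geq 2.
\]
\end{itemize}
The first three diagrams describe split quadrics of dimension at least three. (For $G_2$ this is the norm quadric of the split octonions of trace zero.) The last describes the incidence variety $\{\sum x_iy_i=0\}\subseteq\PP^m\times\PP^m$.

In \cite{AZ}, either $G$ is of type $A_n$ and $Y$ is not a projective space, or $P$ lies in one of the maximal parabolic subgroups of \cite[4.3.1--4.3.7]{BTLM}. After erasing marks, these cases are the ones in the left column below, so they all satisfy $(*)$.
\[
\begin{array}{l|l|l}
\text{diagram}&\text{nodes to keep}&\text{result}\\ \hline
(A_n;i,j),\ i<j& i,\dots,j&(A_m;1,m),\ m=j-i+1\\
(A_n;i),\ 1<i<n& i-1,\,i,\,i+1&(D_3;1)\\
(B_n;1),\ (D_n;1),\ (G_2;1)&\text{all}&\text{unchanged}\\
(C_n;n)& n-1,\,n&(B_2;1)\\
(D_n;n-1),\ (D_n;n),\ n\geq 4& n-3,\dots,n&(D_4;1)\\
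(E_6;1),\ \text{resp. }(E_6;6)&\text{all but }6,\ \text{resp. }1&(D_5;1)\\
(E_7;7)&\text{all but }1&(D_6;1)
\end{array}
\]

\begin{thm}\label{thm:graph}
Assume $(*)$. Let $X$ and $X'$ be the blow-ups of $Y\times Y$ along the graph $\Gamma$ of $F$ and along the diagonal $\Delta$, respectively. Both have the good properties \textup{(1)--(5)}, and they have
\begin{enumerate}[\upshape a)]
\item equivalent \'etale sites,
\item Galois-equivariantly isomorphic integral $\ell$-adic cohomology rings,
\item integral crystalline cohomology groups which are isomorphic as $F$-crystals.
\end{enumerate}
The variety $X'$ has a smooth projective lifting to $\ZZ_p$. If $X$ has a lifting or a formal lifting to a local ring $A$, then $pA=0$. In particular, $X$ does not lift to $W_2(\FF_p)$, and it has no lifting, even a formal one, to characteristic zero.
\end{thm}

The non-liftability of $X$ rests on three propositions.

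\begin{prop}\label{prop:frob}
If $X$ lifts to $A$, then the Frobenius of $\cY$ lifts to $A$.
\end{prop}

\begin{proof}
Let $\wt X$ be a lifting, and let $\pi_1,\pi_2\colon X\to Y$ be the two projections. We have $H^1(Y,\cT_Y)=0$ by \cite[Th\'eor\`eme 2]{Dem}, and $H^1(Y,\cO_Y)=0$ (see Lemma~\ref{lem:good}). Pulling back to a blow-up with smooth centre does not change the cohomology of a vector bundle, so the K\"unneth formula gives $H^1(X,\pi_i^*\cT_Y)=0$. By Lemma~\ref{lem:def}(i), each $\pi_i$ lifts to a morphism $\wt\pi_i\colon\wt X\to\cY_A$.

The exceptional divisor $E$ is a projective bundle over $Y$ via $\pi_1$, with fibres of positive dimension. The sheaf $\cO_E(E)$ restricts to $\cO(-1)$ on these fibres, so it has no cohomology. By Lemma~\ref{lem:def}(ii), $E$ lifts to a divisor $\wt E\subseteq\wt X$. On $E$ we have $\pi_2=F\circ\pi_1$. Lemma~\ref{lem:descent}, applied to the restrictions of $\wt\pi_1$ and $\wt\pi_2$ to $\wt E$, now lifts $F$.
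\end{proof}

\begin{prop}\label{prop:diagram}
Let $\cY'$ be obtained from any $\cY=G/P$ by erasing marks or by deleting nodes. If the Frobenius of $\cY$ lifts to $A$, then so does the Frobenius of $\cY'$.
\end{prop}

\begin{proof}
Let $f\colon\cY_A\to\cY_A$ lift $F$. Erasing marks gives a projection $a\colon\cY\to\cY'$, which is a locally trivial fibration in flag varieties. It satisfies $a_*\cO=\cO$ and $a\circ F=F\circ a$ over $k$, so Lemma~\ref{lem:descent} applies to $a$ and $a\circ f$.

In the case of deleted nodes, we construct an open subscheme $U\subseteq\cY$ and morphisms
\[
\cY'\xrightarrow{\ i\ }U\xrightarrow{\ r\ }\cY',\qquad r\circ i=\id,
\]
all defined over $\ZZ$. This suffices. Indeed, $f$ agrees with $F$ on the underlying topological space, so $f(U_A)\subseteq U_A$, and $r\circ f\circ i$ lifts $r\circ F\circ i=F$.

Choose a cocharacter $\mu$ of the maximal torus which pairs to zero with the simple roots we keep, and negatively with the others. Let $L$ be its centralizer, so that $\cY'=L/(L\cap P)$. Let $R$ be the subgroup of those $g\in G$ for which
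\[
\rho(g)=\lim_{t\to 0}\mu(t)g\mu(t)^{-1}
\]
exists. Then $R$ is a parabolic subgroup containing the opposite Borel subgroup, and $\rho\colon R\to L$ is a homomorphism which is the identity on $L$ \cite[\S\S4.1, 5.2]{Con}. The Lie algebras of $R$ and $P$ span that of $G$, so the orbit map $R\to G/P$ is smooth, and its image $U=R/(R\cap P)$ is open. Since $P$ is closed and normalized by $\mu$, we have $\rho(R\cap P)\subseteq L\cap P$. Thus $\rho$ induces $r$, and the inclusion $L\subseteq R$ induces $i$.
\end{proof}

\begin{prop}\label{prop:quadric}
Let $N\geq 5$, and let $q=x_1x_2+x_3x_4+\cdots$ be the split quadratic form in $N$ variables, whose last term is $x_N^2$ if $N$ is odd. Suppose that $f_1,\dots,f_N\in A[x_1,\dots,x_N]$ are forms of degree $p$ with
\[
f_i\equiv x_i^p \bmod (\m,q),\qquad q(f_1,\dots,f_N)\equiv 0\bmod q.
\]
Then $pA=0$.
\end{prop}

\begin{proof}
Write $b(u,v)=q(u+v)-q(u)-q(v)$, and let $\perp$ refer to $b$. Let $e_1,\dots,e_N$ be the standard basis of $V=k^N$. The cone $C=\{q=0\}\subseteq V$ is integral, and smooth away from $0$.

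Call a polynomial \emph{reduced} if none of its monomials is divisible by $x_1x_2$. Every polynomial is congruent modulo $q$ to a unique reduced one. In particular, a reduced polynomial over $k$ which vanishes on $C$ is zero. We may take the $f_i$ to be reduced, and then $f_i\equiv x_i^p\bmod\m$.

\smallskip
\emph{Step 1: differentiation.} Put $f=(f_1,\dots,f_N)$ and $g_i=b(e_i,f)$. Thus $g_1=f_2$, $g_2=f_1$, and so on, with $g_N=2f_N$ if $N$ is odd. Let $I\subseteq A$ be the ideal generated by the coefficients of all the partial derivatives $\partial_jg_i$. The coefficient of $x_2^{p-1}$ in $\partial_2g_1$ is $p$ times a unit, so $p\in I$. We shall prove that $I=0$. By Nakayama's lemma, it is enough to show that every $A$-linear map $\lambda\colon I\to k$ is zero.

Applying $\lambda$ to the coefficients of $\partial_jg_i$ gives a reduced form $M_{ij}$ of degree $p-1$ over $k$. We must show that all the $M_{ij}$ vanish. For $a,x,w\in V$ put
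\[
\beta(a,x,w)=\sum_{i,j}a_i^p\,M_{ij}(x)\,w_j .
\]
This is $p$-linear in $a$, of degree $p-1$ in $x$, and linear in $w$. We claim that
\begin{equation}\label{eq:one}
\beta(x,x,w)=0\qquad\text{for }x\in C,\ w\in x^\perp .
\end{equation}
We may assume $x\neq0$. By smoothness, $x$ and $w$ lift to $\tilde x,\tilde w\in A^N$ with $q(\tilde x)=b(\tilde x,\tilde w)=0$. The derivative of any multiple of $q$ in the direction $\tilde w$ vanishes at $\tilde x$. The derivative of $q(f)$ is $b(f,\partial_{\tilde w}f)=\sum_i f_i\,\partial_{\tilde w}g_i$. Hence $\sum_i f_i(\tilde x)\,(\partial_{\tilde w}g_i)(\tilde x)=0$, and applying $\lambda$ gives \eqref{eq:one}.

\smallskip
\emph{Step 2: separating the first two arguments.} Fix $x\in C\setminus\{0\}$. Let $w\in x^\perp$ be such that $q(w)\neq0$ and the linear forms $b(x,\cdot)$, $b(w,\cdot)$ are independent. These conditions define a dense open subset of $x^\perp$. We claim that
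\begin{equation}\label{eq:two}
\beta(a,x,w)=0\qquad\text{for all }a\in w^\perp .
\end{equation}
We may assume $b(a,x)\neq0$, as such vectors span $w^\perp$. It suffices to find vectors $v_0=x,v_1,v_2,v_3$ whose span contains $a$, such that $y=v_0+sv_1+tv_2+stv_3$ satisfies $\beta(y,y,w)=0$ for all $s,t\in k$. For then
\[
\beta(v_0,y,w)+s^p\beta(v_1,y,w)+t^p\beta(v_2,y,w)+s^pt^p\beta(v_3,y,w)=0 .
\]
Each $\beta(v_i,y,w)$ has degree less than $p$ in $s$ and in $t$. The four summands therefore have no monomials in common, and each is zero. Setting $s=t=0$ in $\beta(v_i,y,w)=0$ gives $\beta(v_i,x,w)=0$ for all $i$, hence \eqref{eq:two}.

Suppose first that $(p,N)\neq(2,5)$. Then $b$ has rank at least $4$ on $w^\perp$. For odd $p$ this holds because $q(w)\neq 0$, and for $p=2$ because $b$ has rank at least $6$ on $V$. The form $b$ is nondegenerate on the plane $\langle x,a\rangle$, and therefore also on some plane in $w^\perp$ orthogonal to it. As $k$ is algebraically closed, these planes have bases $x,v_3$ and $v_1,v_2$ lying in $C$, with $b(x,v_3)=1$ and $b(v_1,v_2)=-1$. Then $q(y)=st-st=0$ and $y\perp w$, so \eqref{eq:one} gives $\beta(y,y,w)=0$.

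If $(p,N)=(2,5)$, the coefficients of $\partial_jg_5=2\,\partial_jf_5$ lie in $I\m$, so $M_{5j}=0$. Hence the cubic $z\mapsto\beta(z,z,w)$ has degree at most one in $z_5$. On the hyperplane $w^\perp$, which contains $e_5$, we have $q=z_5^2+q'$ with $q'$ independent of $z_5$. This is irreducible, since otherwise it would be a square and $b$ would vanish on $w^\perp$. By \eqref{eq:one} it divides the cubic, which is therefore zero on all of $w^\perp$. So we can take $v_1=a$ and $v_2=v_3=0$.

\smallskip
\emph{Step 3: varying $w$.} For $a,a'\in V$, apply \eqref{eq:two} to the vector $b(a',w)a-b(a,w)a'\in w^\perp$. We get
\[
b(a',w)^p\,\beta(a,x,w)=b(a,w)^p\,\beta(a',x,w),
\]
which by density is an identity of polynomials in $w\in x^\perp$. If $b(a,\cdot)$ is nonzero on $x^\perp$, choose $a'$ so that $b(a,\cdot)$ and $b(a',\cdot)$ are independent on $x^\perp$. Then $b(a,\cdot)^p$ divides the linear form $\beta(a,x,\cdot)$ on $x^\perp$, which must be zero. Such vectors $a$ span $V$, so
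\begin{equation}\label{eq:three}
\sum_jM_{ij}(x)\,w_j=0\qquad\text{for all } i \text{ and all }x\in C,\ w\in x^\perp .
\end{equation}

Taking $w=x_1e_1-x_2e_2$, we see that the reduced polynomial $x_1M_{i1}-x_2M_{i2}$ vanishes on $C$, so it is zero. No monomial of $x_1M_{i1}$ involves $x_2$, hence $M_{i1}=0$. If $x\in C$ and $x_2\neq0$, then $V=x^\perp+ke_1$, so \eqref{eq:three} gives $M_{ij}(x)=0$ for all $j$. These points are dense in $C$ and $M_{ij}$ is reduced, so $M_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose that $X$ lifts to $A$, with $A$ as in \S\ref{sec:notation}. By $(*)$ and Propositions~\ref{prop:frob} and~\ref{prop:diagram}, Frobenius lifts to an endomorphism $f$ of either a split quadric in $\PP^{N-1}_A$ with $N\geq5$, or the incidence variety in $\PP^m_A\times\PP^m_A$ with $m\geq2$.

On the quadric, $f^*\cO(1)\simeq\cO(p)$ by Lemma~\ref{lem:def}(iii). Sections of $\cO(p)$ come from forms of degree $p$, because $H^1(\PP^{N-1}_A,\cO(p-2))=0$. After scaling by a unit, the coordinates of $f$ therefore satisfy the hypotheses of Proposition~\ref{prop:quadric}.

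On the incidence variety, $f$ likewise pulls $\cO(1,0)$ and $\cO(0,1)$ back to $\cO(p,0)$ and $\cO(0,p)$. Their sections extend to $\PP^m_A\times\PP^m_A$, where $\cO(p-1,-1)$ and $\cO(-1,p-1)$ have no cohomology. So $f$ is given by forms $f_i(x)$ and $f'_i(y)$ lifting $x_i^p$ and $y_i^p$, and $\sum f_if_i'$ is divisible by $\sum x_iy_i$. This is the situation of Proposition~\ref{prop:quadric} with $N=2m+2$. In both cases $pA=0$.

The blow-up of $\cY\times\cY$ along the diagonal is smooth and projective over $\ZZ$, and lifts $X'$. The morphism $F\times\id\colon Y\times Y\to Y\times Y$ is a flat universal homeomorphism, and the scheme-theoretic preimage of $\Delta$ is $\Gamma$. Blowing up commutes with flat base change, so we obtain a universal homeomorphism $X\to X'$ over $\FF_p$. Topological invariance of the \'etale site gives (a) and (b). Finally, Lemma~\ref{lem:good} gives the good properties. It also gives (c), since $\Gamma\simeq\Delta$ and so $X$ and $X'$ have isomorphic motives by \eqref{eq:blowup}.
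\end{proof}

\begin{remark}
That $G$ is split is implicit in \cite{AZ}: counting points shows that property (2) fails when $Y$ is a non-split quadric fourfold. Non-liftability holds for non-split forms as well, since $X_{\overline{\FF}_p}$ depends only on $Y_{\overline{\FF}_p}$.
\end{remark}

\section{The second construction}

Blow up all $\FF_p$-rational points of $\PP^3_{\FF_p}$. Two $\FF_p$-rational lines can meet only at such a point, so the strict transforms of these lines are disjoint. Blow them up too, and call the resulting morphism $\pi\colon X\to\PP^3$.

\begin{thm}\label{thm:config}
The variety $X$ has the good properties \textup{(1)--(5)}. If it has a lifting or a formal lifting to a local ring $A$, then $pA=0$.
\end{thm}

The good properties hold by Lemma~\ref{lem:good}, and the second assertion follows from the next two propositions. In them, $x$ and $\ell$ range over the $\FF_p$-rational points and lines of $\PP^3$.

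\begin{prop}\label{prop:summands}
If $X$ lifts to $A$, then the subspaces of $k^4$ corresponding to the points $x$ and lines $\ell$ lift to direct summands $L_x$ and $M_\ell$ of $A^4$, in such a way that $L_x\subseteq M_\ell$ whenever $x\in\ell$.
\end{prop}

\begin{proof}
Let $\wt X$ be a lifting. As $H^1(X,\pi^*\cT_{\PP^3})=H^1(\PP^3,\cT_{\PP^3})=0$, the morphism $\pi$ lifts to $\wt\pi\colon\wt X\to\PP^3_A$ by Lemma~\ref{lem:def}(i).

Let $E_x$ and $D_\ell$ be the exceptional divisors over $x$ and $\ell$. The surface $E_x$ is a blow-up of $\PP^2$ in points, and its normal bundle is the pullback of $\cO_{\PP^2}(-1)$. The surface $D_\ell$ is a $\PP^1$-bundle over $\ell$, and its normal bundle has degree $-1$ on the fibres. Both normal bundles have vanishing $H^1$, so the divisors lift to $\wt E_x,\wt D_\ell\subseteq\wt X$. Since $H^1(\PP^1,\cT_{\PP^1})=0$, the projection $D_\ell\to\ell\simeq\PP^1$ lifts to $\wt D_\ell\to\PP^1_A$.

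By Lemma~\ref{lem:descent}, the restriction of $\wt\pi$ to $\wt E_x$ factors through an $A$-point of $\PP^3_A$, that is, a summand $L_x$ of rank one. By the same lemma, its restriction to $\wt D_\ell$ factors through a lifting $\PP^1_A\to\PP^3_A$ of the inclusion of $\ell$. This lifting pulls $\cO(1)$ back to $\cO(1)$, so it is linear and defines a summand $M_\ell$ of rank two.

If $x\in\ell$, then $E_x$ and $D_\ell$ meet transversally along a fibre of $D_\ell\to\ell$. So $\wt E_x\cap\wt D_\ell$ is nonempty and smooth over $A$, and has an $A$-point. Its image under $\wt\pi$ shows that $L_x\subseteq M_\ell$.
\end{proof}

The last step is a coordinate-free form of von Staudt's construction of addition, which also underlies the corresponding argument in \cite[\S3]{AZ}.

\begin{prop}
If summands as in Proposition~\ref{prop:summands} exist, then $pA=0$.
\end{prop}

\begin{proof}
By Nakayama's lemma, $M_\ell=L_x\oplus L_{x'}$ for any two distinct points $x,x'\in\ell$. For a nonzero $v\in\FF_p^4$, write $L_v$ for the summand attached to the point $[v]$. Fix a two-dimensional subspace $W\subseteq\FF_p^4$, with corresponding summand $M$. Fix also a vector $e\notin W$ and a generator $\tilde e$ of $L_e$. Then $L_e\cap M=0$.

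For nonzero $v\in W$, the summand $L_{e+v}\subseteq L_e\oplus L_v$ has a unique generator of the form $\tilde e+\sigma(v)$ with $\sigma(v)\in L_v$, and $\sigma(v)$ generates $L_v$. If $u,v\in W$ are distinct and nonzero, the points $[e+u]$, $[e+v]$, $[u-v]$ are collinear. Hence
\[
\tilde e+\sigma(u)\in\alpha\,(\tilde e+\sigma(v))+L_{u-v}
\]
for some $\alpha\in A$. Reducing modulo $M$ gives $\alpha=1$, so $\sigma(u)-\sigma(v)\in L_{u-v}$. For linearly independent $u,v\in W$ we deduce the parallelogram law
\[
\sigma(u+v)-\sigma(u)-\sigma(v)\in L_u\cap L_v=0 .
\]
Applying it to the pairs $(u+jv,v)$ for $j=0,\dots,p-1$, we find $\sigma(u)=\sigma(u+pv)=\sigma(u)+p\,\sigma(v)$. Since $\sigma(v)$ is a basis of $L_v$, this gives $pA=0$.
\end{proof}

\section{Technical background}

This section collects the standard facts used above, concerning base rings (\S\ref{sec:base}), deformations (\S\ref{sec:def}), and cohomology (\S\ref{sec:coh}).

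\subsection{Reduction to Artinian rings}\label{sec:base}

\begin{lemma}\label{lem:artin}
If $X$ has a lifting or a formal lifting to a local ring $A$ with $pA\neq0$, then it lifts to an Artinian local ring with algebraically closed residue field in which $p\neq0$.
\end{lemma}

\begin{proof}
If $A$ is Noetherian, put $A_0=A$. Otherwise the lifting descends to a flat scheme over a Noetherian local subring $A_0$ dominated by $A$ \cite[IV, 11.2.6]{EGA}. By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, there is a flat local homomorphism from $A_0$ to a Noetherian local ring $(A_1,\m_1)$ with residue field $\bar k$. It is injective, so by Krull's intersection theorem $p\notin\m_1^n$ for some $n$. Base change to $A_1/\m_1^n$ gives the required lifting.
\end{proof}

\subsection{Lifting and descending morphisms}\label{sec:def}

Here $A$ is Artinian. The first lemma is basic obstruction theory; see \cite[III, \S5]{SGA1} and \cite[\S6]{Har}.

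\begin{lemma}\label{lem:def}
Let $\wt X$ be a lifting to $A$ of a smooth projective $k$-variety $X$.
\begin{enumerate}[\upshape (i)]
\item Let $\wt S$ be a smooth $A$-scheme with special fibre $S$. A morphism $h\colon X\to S$ with $H^1(X,h^*\cT_S)=0$ lifts to a morphism $\wt X\to\wt S$.
\item An effective divisor $E\subseteq X$ with $H^1(E,\cO_E(E))=0$ lifts to an effective Cartier divisor in $\wt X$ which is flat over $A$.
\item If $H^1(X,\cO_X)=0$, then line bundles on $\wt X$ which are isomorphic on $X$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{lemma}[cf.\ \cite{CvS,LS}]\label{lem:descent}
Let $\tilde a\colon\wt E\to\wt S$ and $\tilde c\colon\wt E\to\wt T$ be morphisms of flat $A$-schemes, with reductions $a\colon E\to S$ and $c\colon E\to T$. Suppose that $a_*\cO_E=\cO_S$ and that $c=h\circ a$ for a $k$-morphism $h\colon S\to T$. Then $h$ lifts to an $A$-morphism $\tilde h\colon\wt S\to\wt T$ with $\tilde c=\tilde h\circ\tilde a$.
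\end{lemma}

\begin{proof}
We first show, by induction on the length of $A$, that $\cO_{\wt S}\to a_*\cO_{\wt E}$ is an isomorphism. Let $J\simeq k$ be a minimal nonzero ideal of $A$. By flatness, the sequences
\[
0\to\cO_S\to\cO_{\wt S}\to\cO_{\wt S}/J\to0,\qquad
0\to a_*\cO_E\to a_*\cO_{\wt E}\to a_*(\cO_{\wt E}/J)
\]
are exact. The first maps to the second by isomorphisms on the outer terms, hence also on the middle term. Now let $\tilde h$ be $h$ on topological spaces, and let its map on structure sheaves be $\cO_{\wt T}\to c_*\cO_{\wt E}=h_*a_*\cO_{\wt E}=h_*\cO_{\wt S}$.
\end{proof}

\subsection{Cohomology of blow-ups and the good properties}\label{sec:coh}

Let $\mathfrak h(S)$ denote the Chow motive with integer coefficients of a smooth projective variety $S$, and let $\mathbf L$ be the Lefschetz motive. For split $G$, the motive $\mathfrak h(G/P)$ is a direct sum of powers of $\mathbf L$, one for each Bruhat cell \cite{Koe}. If $Z\subseteq S$ is smooth of codimension $c$, then by \cite{Man}
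\begin{equation}\label{eq:blowup}
\mathfrak h(\Bl_ZS)\simeq\mathfrak h(S)\oplus\bigoplus_{i=1}^{c-1}\mathfrak h(Z)\otimes\mathbf L^i .
\end{equation}
Points, projective spaces and $Y\times Y$ are all split flag varieties, so the next lemma covers both constructions.

\begin{lemma}\label{lem:good}
Let $S$ be obtained from a split flag variety over $\FF_p$ by a possibly empty sequence of blow-ups whose centres are split flag varieties. Then $\mathfrak h(S)\simeq\bigoplus_i(\mathbf L^i)^{\oplus n_i}$ for some $n_i\geq 0$, the variety $S$ has the good properties, and $H^j(S,\Omega^i_S)=0$ for $i\neq j$. The crystalline cohomology of $S$ vanishes in odd degrees. In degree $2i$ it is $\ZZ_p^{n_i}$, with Frobenius acting as $p^i$.
\end{lemma}

\begin{proof}
The open Bruhat cell shows that $S$ is rational, and a smooth projective rational variety is geometrically simply connected \cite[XI, \S1]{SGA1}. This is (1). Property (2) follows from the Bruhat decomposition and the formula $[\Bl_ZS]=[S]+(\LL+\dots+\LL^{c-1})[Z]$. The shape of the motive follows in the same way from \eqref{eq:blowup}.

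Chow correspondences act on integral $\ell$-adic cohomology, on Hodge cohomology \cite{CR}, and on rational crystalline cohomology \cite{GM}. Each of these therefore has a basis of cycle classes, with $n_i$ classes of codimension $i$. This gives (3) and the vanishing of $H^j(S,\Omega_S^i)$ for $i\neq j$.

Both spectral sequences in (5) are thus concentrated in even total degree. So they degenerate, and $H^n_{\rm dR}(S)=0$ for odd $n$. The exact sequence
\[
0\to H^n_{\rm cris}(S)/p\to H^n_{\rm dR}(S)\to H^{n+1}_{\rm cris}(S)[p]\to0
\]
then shows that crystalline cohomology is zero in odd degrees and torsion-free in even degrees, which is (4). Frobenius acts as $p^i$ on classes of cycles of codimension $i$, hence on all of $H^{2i}_{\rm cris}(S)$.

In particular, the Newton and Hodge polygons agree in each degree. When crystalline cohomology is torsion-free, this is equivalent to ordinarity \cite[Proposition 7.3]{BK}. Ordinary varieties are Hodge--Witt \cite[IV, \S4]{IR}, which completes (5).
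\end{proof}

\end{document}
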